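\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\med}{med}
\def\rr{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\HH{\mathcal{H}}

\begin{document}

\title{On the near-equality case of Gromov's band width inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov's $2\pi/n$ inequality says that a metric of scalar curvature at least $n(n-1)$ on $[-1,1]\times\TT^{n-1}$ cannot place the two boundary components more than $2\pi/n$ apart. Certain warped products over flat tori show that the constant is sharp. We prove that the inequality is stable in every dimension $n\geq3$. Given bounds on the volume, the Cheeger constant and the collapse of the torus, a band of almost maximal width is almost isometric to one of these warped products, after removal of a set with small volume and small boundary area. The remaining region is also Gromov--Hausdorff close to the warped product. We assume nothing about the Ricci curvature or the mean curvature of the boundary, and no metric comparison with a model is given in advance.
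\end{abstract}

\section{Introduction}

A positive lower bound on scalar curvature does not bound the diameter of a manifold, but M.~Gromov showed that it bounds the width of any region that looks topologically like a thickened torus \cite{gromov}. His proof used minimal hypersurfaces. Proofs by Dirac operators were later found by S.~Cecchini \cite{cecchini} and R.~Zeidler \cite{zeidler}. We begin by recalling this theory in the form that we will use.

\begin{defin}
Let $n\geq3$. A \emph{band} is a compact connected oriented manifold $X^n$ whose boundary components are divided into two nonempty groups, $\partial_-X$ and $\partial_+X$. Its \emph{width} in a metric $g$ is the distance between them. In this paper an \emph{overtorical band} is a band together with a smooth map $\theta=(\theta^1,\dots,\theta^{n-1})$ to $\TT^{n-1}=\rr^{n-1}/\mathbb{Z}^{n-1}$ whose restriction to $\partial_-X$ has degree $\pm1$.
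\end{defin}

\begin{defin}
We say that the \emph{Band Theorem holds on $X$} if there is no pair consisting of a metric $g$ and a smooth function $k$ such that
\begin{equation}\label{band}
R_g+{n\over n-1}k^2-2|\nabla k|>0\ \text{ on }X,\qquad H_g\pm k>0\ \text{ on }\partial_\pm X.
\end{equation}
Here $R_g$ is the scalar curvature and $H_g$ is the tangential divergence of the outward unit normal.
\end{defin}

\begin{thm}[Band Theorem]\label{bandthm}
The Band Theorem holds on every overtorical band that is spin or has dimension at most $7$.
\end{thm}

For $n\leq7$, condition (\ref{band}) produces a separating $\mu$-bubble that admits positive scalar curvature \cite{lectures,rade}, which is impossible by \cite{SYstructure}. The spin case follows from the work of Cecchini and Zeidler \cite{CZ}, as we explain in Appendix A. Taking $k$ to be a suitable function of the distance to $\partial_-X$ gives the following.

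\begin{thm}[The $2\pi/n$ inequality]\label{width}
If the Band Theorem holds on $X^n$ and $R_g\geq n(n-1)$, then the width of $(X,g)$ is at most $2\pi/n$.
\end{thm}

For each flat metric $\gamma$ on $\TT^{n-1}$, the \emph{model}
$$M_\gamma=\left(-{\pi\over n},{\pi\over n}\right)\times\TT^{n-1},\qquad g_\gamma=dt^2+\varphi(t)^2\gamma,\qquad \varphi(t)=\Big(\cos{nt\over2}\Big)^{2/n},$$
has scalar curvature $n(n-1)$, and its truncations have width arbitrarily close to $2\pi/n$. Rigidity theorems for the band inequalities, usually in versions that include a bound on the boundary mean curvature, are proved in \cite{EGM,CZ,rade,HKKZ,CS,KO}.

The stability problem for Theorem \ref{width} asks whether a band of width close to $2\pi/n$ must resemble a model. It is one of the stability questions for scalar curvature inequalities that are discussed in general in \cite{lectures,sormani}, and to our knowledge it has not been answered in any dimension. Some qualifications are needed. Surgeries and drawstrings \cite{KX} change topology and distances at almost no cost in scalar curvature, so we follow C.~Dong and A.~Song \cite{DS} and allow a set of small boundary area to be removed. One can also join two truncated models by a thin neck, or let the torus collapse. We exclude the first possibility by a bound on the \emph{Cheeger constant}, which is the infimum of $\area(\partial\Omega\smallsetminus\partial X)/\vol(\Omega)$ over domains $\Omega$ having at most half the total volume. We exclude the second by a bound on $\theta$.

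\begin{thm}[Main Theorem]
Given $n\geq3$, $\Lambda\geq1$ and $\epsilon>0$, there is a $\delta>0$ with the following property. Let $(X^n,\theta)$ be an overtorical band on which the Band Theorem holds. Let $g$ be a metric on $X$ such that
\begin{enumerate}
\item[(i)] the volume is at most $\Lambda$, and the Cheeger constant is at least $1/\Lambda$;
\item[(ii)] $\int_X|d\theta|\,dV\leq\Lambda$, and $|d\theta|\leq\Lambda$ at the points whose distance from $\partial X$ is at least $\pi/(2n)$.
\end{enumerate}
Suppose that
$$R_g\geq n(n-1)-\delta\qquad\text{and}\qquad\operatorname{width}(X,g)\geq{2\pi\over n}-\delta.$$
Then there are a flat metric $\gamma$, a connected open set $X'$ in the interior of $X$, and a diffeomorphism $\Phi$ from $X'$ onto an open subset of $M_\gamma$, such that
\begin{enumerate}
\item[(a)] $(1-\epsilon)g\leq\Phi^*g_\gamma\leq(1+\epsilon)g$ on $X'$;
\item[(b)] $\area(\partial X')$, $\vol(X\smallsetminus X')$ and $\vol(M_\gamma\smallsetminus\Phi(X'))$ are less than $\epsilon$;
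\item[(c)] $\Phi(X')$ is $\epsilon$-dense in $M_\gamma$, and $\Phi$ changes distances by less than $\epsilon$ when $X'$ carries its induced length metric.
\end{enumerate}
\end{thm}

Area means $(n-1)$-dimensional Hausdorff measure. By Theorem \ref{bandthm}, the result applies to $[-1,1]\times\TT^{n-1}$ in all dimensions. The long truncations of a fixed model satisfy (i) and (ii) with a common $\Lambda$. This is why the pointwise bound in (ii) is imposed only away from the boundary: the model pinches at its two ends. The proof is by contradiction and does not give an explicit value of $\delta$.

The closest earlier results concern other rigidity theorems. A Cheeger or Poincar\'e bound is also assumed in the stability theorems for Llarull's theorem in \cite{ABK,HZ}. There a comparison with the model metric is part of the hypothesis. Here the only sharp metric information is one distance, and both $\gamma$ and $\Phi$ have to be found. Stability of flat tori is known for a class of three-tori \cite{BC} and under a lower Ricci bound \cite{BX}. Stability of the Positive Mass Theorem was proved in dimension three in \cite{DS} and in all dimensions by G.~Wang and Y.~Zhang \cite{WZ}.

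Our proof deforms the metric, corrects it by a conformal factor, and applies the Band Theorem to the result. R.~Schoen and S.-T.~Yau used this scheme for the equality case of the Positive Mass Theorem \cite{SY1}, and D.~Lee adapted it to the near-equality case by taking a deformation of definite size with uniformly controlled error \cite{lee}. We deform in the direction of the gradient of a minimal graph. The curvature formula for this deformation is a relative of the identity in \cite{SY2}, and minimal graphs are used in \cite{WZ} to obtain Hessian estimates from small mass. The new estimate is Lemma \ref{key}, an inequality of Reilly type that holds on almost extremal bands without any control at the boundary, and that is sharp in all $n$ coordinate directions of the model.

\section{Proof of Main Theorem}

Consider a sequence of bands $(X_i,g_i,\theta_i)$ satisfying the hypotheses with $0<\delta_i\to0$. It is enough to find a subsequence along which the conclusions hold for one $\gamma$, with $\epsilon\to0$. We drop the index $i$ and pass to subsequences freely. Limits are taken as $i\to\infty$ unless stated otherwise, and $y\to0$ \emph{in measure} means that $\vol\{|y|>\epsilon\}\to0$ for each $\epsilon>0$. Constants $C$ depend only on $n$ and $\Lambda$. Constants $C'$, and those implied by $O(\cdot)$, may also depend on auxiliary choices, but not on $i$. When we let a parameter tend to a limit \emph{slowly}, we are taking a diagonal sequence.

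Writing $\med y$ for a median and $\bar y$ for the average, the Cheeger bound gives
\begin{equation}\label{poincare}
\int_X|y-\med y|\,dV\leq\Lambda\int_X|\nabla y|\,dV,\qquad\int_X(y-\bar y)^2\,dV\leq4\Lambda^2\int_X|\nabla y|^2\,dV.
\end{equation}

Let $a=\pi/n$. On $(-a,a)$ define
$$T=\tan{nt\over2}=-{\varphi'\over\varphi},\qquad p={n(n-1)\over2}(1+T^2)={n(n-1)\over2}\varphi^{-n},\qquad G=p-(n-1)T^2.$$
Note that $G\geq1$. In terms of $\rho=a-|t|$, the functions $p$ and $\varphi$ are comparable to $\rho^{-2}$ and $\rho^{2/n}$.

We first put a function $t$ on $X$. Let $\omega(\rho)=\min(\delta\rho^{-3/4},{1\over2})$. Since
$$\int_{-a}^a\Big(1-\min\big(2\delta\rho^{-3/4},\tfrac34\big)\Big)^{-1/2}dt\leq2a+C\delta,$$
we can scale $g$ by a factor $1+O(\delta)$, and enlarge $\Lambda$ slightly, so that the width exceeds this integral. Reparametrizing the distance to $\partial_-X$ and mollifying, we obtain a smooth function $t:X\to[-a,a]$, equal to $\pm a$ near $\partial_\pm X$, with
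\begin{equation}\label{setup}
|\nabla t|^2\leq1-\omega(\rho),\qquad R_g\geq n(n-1)-C\delta.
\end{equation}
From now on $\rho=a-|t|$ is also a function on $X$. The slack $\omega$ will take the place of a boundary condition. With the appropriate orientation of $X$, the degree assumption says that
\begin{equation}\label{degree}
\int_X\xi(t)\,dt\wedge d\theta^1\wedge\dots\wedge d\theta^{n-1}=\int_{-a}^a\xi\,dt\qquad\text{for }\xi\in C^\infty_c(-a,a).
\end{equation}
Since $|d\theta|\leq\Lambda$ where $|t|<a/3$, it follows that $\vol(X)\geq1/C$.

\begin{lem}\label{distribution}
Along a subsequence, $|\nabla t|\to1$ in measure, and the push-forward of $dV$ by $t$ converges weakly on $[-a,a]$ to $\mu\,\varphi^{n-1}dt$, for some constant $\mu>0$.
\end{lem}

\begin{defin}
A \emph{thin cutoff} is a sequence of Lipschitz functions $\chi:X\to[0,1]$ such that $\int_X(|\nabla\chi|+1-\chi)\,dV\to0$.
\end{defin}

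A product of thin cutoffs is thin. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and let $\zeta_\eta=\zeta(\rho/\eta)$. By Lemma \ref{distribution}, $\zeta_\eta$ is a thin cutoff whenever $\eta\to0$ slowly. By the same lemma, we can let $\kappa_*\nearrow1$ so slowly that
\begin{equation}\label{phistar}
\varphi_*=\varphi(\kappa_*t)\qquad\text{satisfies}\qquad\int_X\varphi_*^{-1}\,dV\leq C.
\end{equation}
Let $\hat g=\varphi_*^{-2}g$. In the model, $\varphi^{-2}g_\gamma=d\tau^2+\gamma$ is flat, where $\tau(t)=\int_0^t\varphi^{-1}$. We therefore look for closed $1$-forms that are almost parallel for $\hat g$.

Given a smooth closed $1$-form $\alpha$, define
$$r=|\alpha|_{\hat g}=\varphi_*|\alpha|,\qquad V={\varphi_*\alpha^\sharp\over\sqrt{1+r^2}},\qquad v=|V|<1.$$
All unmarked operations refer to $g$. Where $\alpha\neq0$, the leaves of $\ker\alpha$ have unit normal $\nu=V/v$, shape operator $A$, and mean curvature $H=\dv\nu$. There we put
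$$\HH=|\nabla v|^2+v^2\,\big|A-(\partial_\nu\log\varphi_*)I\big|^2,$$
and we put $\HH=0$ where $\alpha=0$. The shape operator for $\hat g$ is $\hat A=\varphi_*(A-(\partial_\nu\log\varphi_*)I)$. The tensor $\hat\nabla\alpha$ has tangential block $r\hat A$, and its other components are derivatives of $r$. Hence, almost everywhere,
\begin{equation}\label{hessian}
|\hat\nabla\alpha|^2_{\hat g}\leq2(1+r^2)^3\,\HH.
\end{equation}

\begin{lem}\label{key}
Fix $D,G_0\in C^\infty_c(-a,a)$ with $0\leq G_0\leq G$. If $\alpha$ is a sequence of smooth closed $1$-forms with $\sup_X|\dv V-D(t)|\to0$, then there is a thin cutoff $\chi$ such that
$$\limsup\int_X\Big({1\over8}\chi\HH+G_0(t)\langle V,\nabla t\rangle^2-D(t)^2\Big)\varphi(t)\,dV\leq0.$$
\end{lem}

Scalar curvature enters only through Lemmas \ref{distribution} and \ref{key}. We postpone their proofs and first derive the Main Theorem from them. This takes three auxiliary lemmas. The first supplies the forms $\alpha$.

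\begin{lem}\label{existence}
Let $0<\vartheta\leq1/(4\Lambda)$. Let $\alpha_0$ be a constant multiple of some $d\theta^j$ with $\int|\alpha_0|\,dV\leq\vartheta$. Let $D_0$ be a smooth function of mean zero, supported in the interior of $X$, with $|D_0|\leq\vartheta$. For every $\epsilon>0$ there is a smooth function $w$ such that $\alpha=\alpha_0+dw$ satisfies
$$\sup_X|\dv V-D_0|\leq2\epsilon,\qquad\int_Xv^2\,dV\leq C\vartheta.$$
\end{lem}

\begin{proof}
Here $i$ is fixed, and $K$ denotes constants that may depend on all of the data. Let $F(\alpha)=\sqrt{\varphi_*^{-2}+|\alpha|^2}-\varphi_*^{-1}$. This is convex in $\alpha$, its derivative is $V$, and
$$\max\Big({v^2\over2},\ |\alpha|-\varphi_*^{-1}\Big)\leq F(\alpha)\leq|\alpha|.$$
Extend $g$, $\varphi_*>0$ and $\theta$ smoothly to the double of $X$, and extend $D_0$ by zero. Choose a smooth positive weight $\varpi$ on the double, equal to $1$ on $X$, such that the integral of $\varpi F(\alpha_0)$ outside $X$ is at most $\vartheta$. For $\sigma>0$ consider the regularized equation
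\begin{equation}\label{capillary}
\dv(\varpi V)=D_0+\sigma w
\end{equation}
on the double. It is solved by the continuity method, as in \cite{SY2}. Indeed, the maximum principle bounds $w$. In the metric $\hat g$ the principal part is the mean curvature operator, so differentiating the equation in the direction $\alpha$ at a maximum of $r$ gives $\sigma r^2\leq K(1+r)$ there. The equation is then uniformly elliptic, and its linearization is invertible because $\sigma>0$.

We claim that $|\sigma w|\leq2\epsilon$ for small $\sigma$. Test (\ref{capillary}) with $y=(w-h)_+$, where $h\geq\epsilon/\sigma$. We have $\langle V,\nabla w\rangle\geq|\nabla w|-K$, and $|\int D_0y|\leq{1\over4}\int_X|\nabla y|$ by (\ref{poincare}). Thus
$${3\over4}\int\varpi|\nabla y|\,dV+\epsilon\int y\,dV\leq K\vol\{w>h\}.$$
By the Sobolev inequality, $(h'-h)\vol\{w>h'\}^{(n-1)/n}\leq K\vol\{w>h\}$ for $h'>h$, with $K$ independent of $\sigma$. Stampacchia's iteration gives $w\leq\epsilon/\sigma+K$. The same holds for $-w$, and the claim follows.

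Finally, $w$ minimizes the convex functional $\int(\varpi F(\alpha)+D_0w+{\sigma\over2}w^2)$. Comparing with $w=0$ and using (\ref{poincare}) and (\ref{phistar}), we get
$$\int_XF(\alpha)\leq2\vartheta+\Lambda\vartheta\int_X|dw|\leq C\vartheta+{1\over4}\int_XF(\alpha).$$
This bounds $\int v^2$.
\end{proof}

\begin{lem}\label{thin}
Let $\chi$ be a thin cutoff.
\begin{enumerate}
\item[(a)] Let $y$ be continuous on $X$ and locally Lipschitz on $\{\rho>0\}$, with $\int_{\rho>\eta}\chi|\nabla y|\,dV\to0$ for each $\eta>0$. Then there is a thin cutoff $\chi'\leq\chi$ such that $y-\med y\to0$ uniformly on $\{\chi'>0\}$.
\item[(b)] Let $w$ be smooth with $\int\chi|dw|\,dV\leq C'$, and let $\Omega$ be a smooth closed $(n-2)$-form. Suppose that $|dw|,|\Omega|\leq C'$ on $\{\chi>0,\ |t|<a/3\}$. Then $\int\chi\,\xi(t)\,dt\wedge dw\wedge\Omega\to0$ for each $\xi\in C_c^\infty(-a/3,a/3)$.
\end{enumerate}
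\end{lem}

\begin{proof}
For (a), multiply $\chi$ by $\zeta_\eta$ with $\eta\to0$ slowly, so that $\int_X\chi|\nabla y|\to0$. Subtract the median from $y$ and truncate it at $\pm1$. Then $0$ is a median of $\chi y$, so $\int\chi|y|\to0$ by (\ref{poincare}). Take $\chi'=\chi\,(1-|y|/\epsilon)_+$, with $\epsilon\to0$ slowly.

For (b), assume $\med w=0$, and let $w_h$ be the truncation of $w$ at $\pm h$, for fixed $h$. Stokes' theorem moves the derivative from $w_h$ to $\chi$, so the assertion holds for $w_h$. By (\ref{poincare}), $\int\chi|w_h|\leq C'+o(1)$ with $C'$ independent of $h$. The error made in replacing $w$ by $w_h$ is therefore at most $C'\int_{|w|>h}\chi\leq C'/h+o(1)$. Now let $h\to\infty$.
\end{proof}

The next lemma is the analogue for $M_\gamma$ of a theorem of Dong and Song about Euclidean space \cite{DS}.

\begin{lem}\label{excision}
Let $E\subset M_\gamma$ be a sequence of open sets with $\area(\partial E)+\vol(M_\gamma\smallsetminus E)\to0$. Then there are connected open sets $E'\subset E$ with the same property, which are $o(1)$-dense, and whose induced length metrics differ from the distance of $M_\gamma$ by $o(1)$.
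\end{lem}

\begin{proof}
Fix $\epsilon>0$. By a segment we mean a straight segment in the coordinates of $(-a,a)\times\TT^{n-1}$. Choose a finite $\epsilon$-dense set $P\subset M_\gamma$, and coordinate balls about its points that cover all but $\epsilon^2$ of the volume and in which all segments are shorter than $\epsilon$. Join each pair of points of $P$ by a polygon that is minimizing up to an error less than $\epsilon$, and whose edges are shorter than $\epsilon$. Join each vertex of these polygons to $P$ by a polygon shorter than $\epsilon$. This gives a finite connected graph $\Gamma$, every point of which is within $2\epsilon$ of $P$ along $\Gamma$. These properties survive small motions of the vertices.

In a bounded region of $\rr^n$, the pairs of points whose connecting segment meets a set $S$ have measure at most a constant times $\area(S)$; one sees this by covering $S$ with balls. Move the vertices of $\Gamma$ independently at random within small fixed balls. With probability tending to $1$, we have $\Gamma\subset E$, and each point of $P$ is joined by segments in $E$ to all but $o(1)$ of the volume of its coordinate ball. Make such a choice, and let $h$ be the distance to $\Gamma$ measured within $E$. Then $h<\epsilon$ outside a set of volume $2\epsilon^2$. By the coarea formula, $\area\{h=c\}\leq2\epsilon$ for some $c\in(\epsilon,2\epsilon)$. Every point of $E'=\{h<c\}$ is joined to $\Gamma$ by a path in $E'$ shorter than $2\epsilon$. So $E'$ has all of the required properties up to errors $C\epsilon$. Let $\epsilon\to0$ slowly.
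\end{proof}

\begin{proof}[Proof of the Main Theorem]
We will construct closed forms $\beta_0=dw_0$ and $\beta_j=d\theta^j+dw_j$, for $1\leq j\leq n-1$, and a thin cutoff $\chi$, such that for $0\leq j\leq n-1$,
\begin{equation}\label{parallel}
|\beta_j|_{\hat g}\leq C\ \text{ on }\{\chi>0\},\qquad\int_{\rho>\eta}\chi\,|\hat\nabla\beta_j|^2_{\hat g}\,dV\to0\ \text{ for each }\eta>0.
\end{equation}
We shrink $\chi$ finitely many times without renaming it.

\emph{The torus directions.} Fix a small $\vartheta$, depending on $n$ and $\Lambda$, and apply Lemma \ref{existence} with $\alpha_0=(\vartheta/\Lambda)d\theta^j$, $D_0=0$ and $\epsilon=1/i$. Since $\vol(X)\geq1/C$, we have $\med v\leq1/2$. Lemma \ref{key} with $D=0$ gives $\int\chi\HH\varphi(t)\,dV\to0$. Because $G_0$ is arbitrary, it also shows that $\langle V,\nabla t\rangle\to0$ in measure. By Lemma \ref{thin}(a) we may assume that $v\leq2/3$, and hence $r\leq1$, on $\{\chi>0\}$. By (\ref{hessian}), the form $\beta_j=(\Lambda/\vartheta)\alpha$ satisfies (\ref{parallel}). Writing $d\tau=dt/\varphi(t)$, we also have $\langle\beta_j,d\tau\rangle_{\hat g}\to0$ in measure.

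\emph{The remaining direction.} Fix a small $\eta$. Let $\xi$ be $\zeta_\eta$ regarded as a function of $t$, let $\vartheta=\eta^2$, and let
$$D=\vartheta\,\varphi^{1-n}(\varphi^{n-1}\xi)'=\vartheta\big(\xi'-(n-1)T\xi\big).$$
Then $|D|\leq C\eta$, and $\int D(t)\,dV\to0$ by Lemma \ref{distribution}. Subtract $o(1)\xi(t)$ from $D(t)$ to make its mean zero, and apply Lemma \ref{existence} with $\alpha_0=0$. We obtain exact forms $\alpha$ with $\dv V-D(t)\to0$ uniformly and $\int v^2\leq C\eta$.

Let $y\in C_c^\infty(-a,a)$ have primitive $y_1$. Integrating $\dv(y_1(t)V)$ against a thin cutoff supported in the interior of $X$, we find
\begin{equation}\label{flux}
\int_Xy(t)\langle V,\nabla t\rangle\,dV\longrightarrow-\mu\int y_1D\varphi^{n-1}dt=\mu\vartheta\int y\,\xi\,\varphi^{n-1}dt.
\end{equation}
Choose $G_0=G$ on the support of $\xi$. Complete the square in Lemma \ref{key}, using (\ref{flux}) with $y=G_0\xi\varphi$ for the cross term. The result is
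\begin{multline*}
\limsup\,\vartheta^{-2}\int_X\Big({1\over8}\chi\HH+G_0(t)\big(\langle V,\nabla t\rangle-\vartheta\xi(t)\big)^2\Big)\varphi(t)\,dV\\
\leq\mu\int_{-a}^a\Big(\big(\xi'-(n-1)T\xi\big)^2-G\xi^2\Big)\varphi^n\,dt.
\end{multline*}
The terms containing $\xi'$ are at most $C\eta$, since $\varphi^n\leq C\rho^2$. So as $\eta\to0$ the right side tends to
$$\mu\int_{-a}^a\big((n-1)^2T^2-G\big)\varphi^n\,dt=-\mu\,{n(n-1)\over2}\int_{-a}^a\cos nt\,dt=0.$$
Now let $\eta\to0$ slowly. Then $\int\chi\HH\varphi(t)\,dV=o(\vartheta^2)$, while $\langle V,\nabla t\rangle/\vartheta\to1$ and $v\to0$ in measure. So $\lambda=\med v$ tends to $0$, and along a subsequence $\vartheta/\lambda\to c_0\in[0,1]$. By Lemma \ref{thin}(a) we may assume that $v/\lambda\to1$ uniformly on $\{\chi>0\}$. Thus $\beta_0=\alpha/\lambda$ satisfies (\ref{parallel}), and $|\beta_0|_{\hat g}\to1$ and $\langle\beta_0,d\tau\rangle_{\hat g}\to c_0$ in measure.

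\emph{The flat metric.} By (\ref{parallel}) and Lemma \ref{thin}(a), there are constants $\gamma^{jk}$ and $J$ such that, uniformly on $\{\chi>0\}$,
$$\langle\beta_j,\beta_k\rangle_{\hat g}\to\gamma^{jk},\qquad{\beta_0\wedge\dots\wedge\beta_{n-1}\over dV_{\hat g}}\to J.$$
Fix $\xi\in C_c^\infty(-a/3,a/3)$ with integral $1$. By (ii), (\ref{phistar}) and (\ref{parallel}), Lemma \ref{thin}(b) applies to each $w_j$. Replacing the $d\theta^j$ in (\ref{degree}) by the $\beta_j$ one at a time, we get
\begin{equation}\label{jacobian}
\int_X\chi\,\xi(t)\,dt\wedge\beta_1\wedge\dots\wedge\beta_{n-1}\longrightarrow1.
\end{equation}
In particular, $(\gamma^{jk})_{j,k\geq1}$ is positive definite. Its inverse $(\gamma_{jk})$ is our flat metric $\gamma$.

By Lemma \ref{distribution}, $|d\tau|_{\hat g}\to1$ in measure. So the Gram matrix of $d\tau,\beta_1,\dots,\beta_{n-1}$ converges in measure to an invertible constant matrix, and there are constants $c_j$ such that $\beta_0-c_0\,d\tau-\sum_{j\geq1}c_j\beta_j\to0$ in measure. If we replace $\beta_j$ by $\beta_0$ in (\ref{jacobian}), the limit becomes $c_j$. But this limit is $0$ by Lemma \ref{thin}(b). Hence $c_j=0$ and $\gamma^{0j}=0$ for $j\geq1$, and $c_0=1$ because $\gamma^{00}=1$. That is, $\beta_0-d\tau\to0$ in measure. Now (\ref{jacobian}) and Lemma \ref{distribution} give $J\mu=1$. Since $J^2=\det(\gamma^{jk})$, we conclude that $J>0$ and $\mu=\vol(\TT^{n-1},\gamma)$.

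By Lemma \ref{thin}(a), after adding a constant to $w_0$, we have $w_0-\tau(t)\to0$ uniformly on $\{\chi>0\}$. Multiply $\chi$ by $\zeta_\eta$ with $\eta\to0$ slowly. Then $\tau^{-1}(w_0)$ is defined on $\{\chi>0\}$, and $\varphi(\tau^{-1}(w_0))/\varphi_*\to1$ uniformly there. On this set the map
$$\Phi=\big(\tau^{-1}(w_0),\ \theta^1+w_1,\ \dots,\ \theta^{n-1}+w_{n-1}\big)$$
is an orientation-preserving local diffeomorphism to $M_\gamma$, and
\begin{equation}\label{isometry}
\Phi^*g_\gamma=\varphi(\tau^{-1}(w_0))^2\Big(\beta_0^2+\sum_{j,k\geq1}\gamma_{jk}\beta_j\beta_k\Big)=(1+o(1))\,g.
\end{equation}

\emph{Injectivity.} Smoothing $\chi$ and using the coarea formula, we find a smooth compact domain $U\subset\{\chi>0\}$ with $\area(\partial U)+\vol(X\smallsetminus U)\to0$. Let $N(z)$ be the number of preimages in $U$ of $z\in M_\gamma$. By Stokes' theorem and (\ref{isometry}), the total variation of $N$ is at most $2\area(\partial U)$. By Lemma \ref{distribution} and the value of $\mu$, the average of $N$ over each compact slab $\{|t|\leq a-\eta\}$ of $M_\gamma$ tends to $1$. The Poincar\'e inequality on these slabs now shows that $\vol\{N\neq1\}\to0$.

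The set $E=\{N=1\}\smallsetminus\Phi(\partial U)$ is open, and $\partial E\subset\Phi(\partial U)$. Let $E'$ be given by Lemma \ref{excision}, and let $X'=U\cap\Phi^{-1}(E')$. Then $\Phi:X'\to E'$ is a diffeomorphism. Moreover, $\Phi$ is injective on $\partial X'\smallsetminus\partial U$, because $N\geq2$ near any point with two preimages in the interior of $U$. So $\area(\partial X')\leq\area(\partial U)+2\area(\partial E')\to0$. The other conclusions follow from (\ref{isometry}) and Lemma \ref{excision}.
\end{proof}

It remains to prove Lemmas \ref{distribution} and \ref{key}. Both rest on the following linear form of the Band Theorem, which we will apply to deformations of the pair $(g,t)$.

\begin{lem}\label{spectral}
Let $g'$ be any metric on $X$, let $t':X\to[-a,a]$ be smooth with $t'=\pm a$ on $\partial_\pm X$, and let $K\geq0$. If $\kappa<1$ is close enough to $1$ and $\tilde t=\kappa t'$, then there is a smooth $f>0$ such that $dm=f^2\varphi(\tilde t)\,dV_{g'}$ is a probability measure and
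$$\int_X\Big(4|d\log f|_{g'}^2+R_{g'}-n(n-1)+p(\tilde t)\big(1-|d\tilde t|^2_{g'}\big)\Big)dm+K\int_{\partial X}f^2\varphi(\tilde t)\,dA_{g'}\leq0.$$
\end{lem}

\begin{proof}
In this proof all operations refer to $g'$, and $\varphi$, $T$, $p$ are evaluated at $\tilde t$. Let $k=(n-1)T$, and take $\kappa$ so close to $1$ that $H_{g'}-K/2\pm k>0$ on $\partial_\pm X$. Let $f>0$ be the first eigenfunction of
$$Pf=-4\varphi^{-1}\dv(\varphi\nabla f)+\big(R_{g'}-n(n-1)+p\,(1-|\nabla\tilde t|^2)\big)f,$$
with the boundary condition that the outward derivative of $f$ is $-Kf/4$. We must show that the eigenvalue is not positive.

Write $f=e^{(n-1)u/2}$, and set $\check g=e^{2u}g'$ and $\check k=e^{-u}k$. Then $e^u(H_{\check g}\pm\check k)=H_{g'}-K/2\pm k>0$ on $\partial_\pm X$. In the interior, $e^{2u}$ times the expression in (\ref{band}) for $(\check g,\check k)$ is
\begin{equation}\label{conformal}
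R_{g'}-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2+{n\over n-1}k^2-2|\nabla k-k\nabla u|.
\end{equation}
Since $\nabla k=p\nabla\tilde t$ and $k^2/p\leq n-1$,
$$2|\nabla k-k\nabla u|\leq p+{|\nabla k-k\nabla u|^2\over p}\leq p+p|\nabla\tilde t|^2-2k\langle\nabla\tilde t,\nabla u\rangle+(n-1)|\nabla u|^2.$$
We also have ${n\over n-1}k^2-2p=-n(n-1)$ and $k\nabla\tilde t=-(n-1)\nabla\log\varphi$. Substituting, we see that (\ref{conformal}) is at least $Pf/f$. So a positive eigenvalue would contradict the Band Theorem.
\end{proof}

The function $f$ depends on the deformation, and in principle it could concentrate near $\partial X$. The next lemma uses the slack $\omega$ to show that $f$ is almost constant. Let $c=(\int_X\varphi(t)\,dV)^{-1/2}$.

\begin{lem}\label{weight}
Let $\tilde t:X\to(-a,a)$ be smooth, with $\tilde t-t\to0$ uniformly and $|\nabla\tilde t|\leq2$, and let $\tilde\rho=a-|\tilde t|$. Let $g'=(1+o(1))g$, and let $dm=f^2\varphi(\tilde t)\,dV_{g'}$ be a probability measure, where $f>0$. Suppose that
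\begin{equation}\label{tight}
\int_X\big(|\nabla\log f|^2+p(\tilde t)\,\omega(\tilde\rho)\big)\,dm=O(\delta).
\end{equation}
Then $c$ is bounded above and below by positive constants,
$$\lim_{\eta\to0}\limsup\Big(\vol\{\rho<\eta\}+\int_{\rho<\eta}p(\tilde t)\,dm\Big)=0,$$
and $\int_{\rho>\eta}\big(|\nabla f|^2+(f-c)^2\big)\,dV\to0$ for each $\eta>0$. In particular, $dm-c^2\varphi(t)\,dV\to0$ in total variation.
\end{lem}

\begin{proof}
Fix a small $\eta$; the constants below do not depend on it. For large $i$ we have $\omega(\tilde\rho)\geq\delta(2\eta)^{-3/4}$ on $\{\tilde\rho\leq2\eta\}$, so
$$\int_{\tilde\rho\leq2\eta}p(\tilde t)\,dm\leq C'\eta^{3/4}.$$
By (\ref{tight}), $\int_{\tilde\rho\geq\eta}|\nabla f|^2\,dV\to0$. Let $y=\zeta(\tilde\rho/\eta)f$. On $\{\eta\leq\tilde\rho\leq2\eta\}$ the product $p\varphi$ is comparable to $\eta^{-2+2/n}$. Since $n\geq3$,
$$\int_X|\nabla y|^2\,dV\leq C'\eta^{3/4-2/n}+o(1)\leq C'\eta^{1/12}+o(1).$$
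By (\ref{poincare}), $\int(y-\bar y)^2\,dV$ obeys the same bound. On the other hand, $\int y^2\varphi(\tilde t)\,dV_{g'}=1-O(\eta^{3/4})$. So by the triangle inequality,
\begin{equation}\label{mean}
\bar y\,\Big(\int_X\varphi(\tilde t)\,dV_{g'}\Big)^{1/2}=1+O(\eta^{1/24})+o(1).
\end{equation}
In particular, $\bar y\geq1/C$. Since $y=0$ on $\{\tilde\rho\leq\eta\}$, this set has volume at most $C'\eta^{1/12}+o(1)$. Together with $1/C\leq\vol(X)\leq\Lambda$, this bounds $c$. Then (\ref{mean}) says that $\bar y=c+O(\eta^{1/24})+o(1)$. Since $y=f$ on $\{\tilde\rho\geq2\eta\}$, letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{distribution}]
We deform $t$. Fix $\xi\in C_c^\infty(-a,a)$ and $L\geq1$, and let $s=L\delta$. Apply Lemma \ref{spectral} with $g'=g$, $t'=t+s\xi(t)$, $K=0$ and $\kappa\geq1-\delta$. By (\ref{setup}),
\begin{equation}\label{tvariation}
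\int_X\Big(4|\nabla\log f|^2+p(\tilde t)(1-|\nabla t|^2)\Big)dm\leq C\delta+2s\int_Xp(\tilde t)\,\xi'(t)|\nabla t|^2\,dm+O(s^2).
\end{equation}
The right side is $O(\delta)$. For large $i$ we have $\tilde\rho\geq\rho/2$, and so $\omega(\tilde\rho)\leq2(1-|\nabla t|^2)$. Thus Lemma \ref{weight} applies. Combined with (\ref{tvariation}), it shows that $|\nabla t|\to1$ in measure. Dividing (\ref{tvariation}) by $s$, we also obtain
$$\liminf\,c^2\int_Xp(t)\varphi(t)\xi'(t)\,dV\geq-{C\over L}.$$
Since $L$ and the sign of $\xi$ are arbitrary, this integral tends to $0$. Now take a subsequential limit of the push-forwards of $dV$. We have shown that its product with $p\varphi$ has derivative zero on $(-a,a)$, so on that interval it equals $\mu\varphi^{n-1}dt$. It has no atoms at $\pm a$, by Lemma \ref{weight}. Finally, $\mu>0$ because $\vol(X)\geq1/C$.
\end{proof}

To prove Lemma \ref{key} we deform the metric instead. Since $|V|<1$, the following deformation is uniformly small no matter how large $\alpha$ is.

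\begin{lem}\label{curvature}
For $0<s\leq1/2$, define $g'$ by $(g')^{-1}=g^{-1}-sV\otimes V$. There is a smooth vector field $Y$ such that, almost everywhere, $|Y|\leq2s(|\dv V|+\sqrt{\HH})$ and
$$R_{g'}-R_g\geq s\Big(\HH-(1+s)(\dv V)^2-(n-1)\langle V,\nabla\log\varphi_*\rangle^2\Big)+2\dv_{g'}Y+2\langle Y,\nabla\log\varphi_*\rangle.$$
\end{lem}

\begin{proof}
Write $\ell=\log\varphi_*$ and $b=sv^2$, and define the smooth function $q$ by $e^{-2q}=1-b$. Then $\nabla q=sv\nabla v/(1-b)$ and $dV_{g'}=e^q\,dV$. Set
$$Y=s(\dv V)V-\nabla_{g'}q.$$
The bound on $Y$ is clear. At almost every point of $\{\alpha=0\}$, the field $V$ vanishes together with its first two derivatives, and both sides of the inequality are zero. So we may work where $\alpha\neq0$. There $\dv V=vH+\partial_\nu v$, and hence $Y=bH\nu-\nabla^\top q$, where $\top$ denotes the part tangent to the leaves.

Let $R_\Sigma$ be the scalar curvature of the leaves. The Gauss and Riccati equations give
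$$R_g=R_\Sigma+H^2-|A|^2+2\dv(\nabla_\nu\nu-H\nu),\qquad\nabla_\nu\nu=\nabla^\top\log|\alpha|=\nabla^\top(\log r-\ell).$$
The metric $g'$ agrees with $g$ on the leaves and stretches $\nu$ by $e^q$. In passing to $g'$, the quantities $\nu$, $A$, $H$ are multiplied by $e^{-q}$, the field $\nabla_\nu\nu$ changes by $-\nabla^\top q$, and $\dv_{g'}Z=\dv Z+\langle Z,\nabla q\rangle$. Subtracting the two formulas for scalar curvature, we get
$$R_{g'}-R_g=b(|A|^2-H^2)+2\dv_{g'}Y+2\langle\nabla_\nu\nu-H\nu,\nabla q\rangle.$$
Therefore $R_{g'}-R_g-2\dv_{g'}Y-2\langle Y,\nabla\ell\rangle$ is the sum of the following three terms:
\begin{align*}
b\big(|A|^2-2H\partial_\nu\ell\big)&=sv^2|A-(\partial_\nu\ell)I|^2-s(n-1)\langle V,\nabla\ell\rangle^2,\\
2\langle\nabla^\top\log r,\nabla q\rangle&={2s|\nabla^\top v|^2\over(1-v^2)(1-b)}\ \geq\ s|\nabla^\top v|^2,\\
-bH^2-2H\partial_\nu q&=s\Big((\partial_\nu v)^2-(\dv V)^2+{2b\over1-b}\,\partial_\nu v\,(\partial_\nu v-\dv V)\Big)\\
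&\geq s\big((\partial_\nu v)^2-(1+s)(\dv V)^2\big).
\end{align*}
In the second we used $\nabla v=v(1-v^2)\nabla\log r$, and in the third $vH=\dv V-\partial_\nu v$. Adding them proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $L\geq1$ and let $s=L\delta$. Apply Lemma \ref{spectral} to the metric $g'$ of Lemma \ref{curvature}, with $t'=t$, $K=2\sup|Y|_{g'}$ and $\kappa\geq\kappa_*$. Let
$$\mathcal{E}=\big|\nabla\log\varphi(\tilde t)-\nabla\log\varphi_*\big|.$$
Then $\mathcal{E}\to0$ uniformly on each set $\{\rho>\eta\}$. Since $\kappa\geq\kappa_*$, we have
\begin{equation}\label{compare}
\mathcal{E}\leq|T(\tilde t)|,\qquad\langle V,\nabla\log\varphi_*\rangle^2\leq T(\tilde t)^2\langle V,\nabla\tilde t\rangle^2.
\end{equation}

Integrate the two terms containing $Y$ in Lemma \ref{curvature} against $dm$, and use the divergence theorem. The boundary term is absorbed by our choice of $K$. What remains is at least $-\int(4|Y||\nabla\log f|+2|Y|\mathcal{E})\,dm$, and
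$$4|Y||\nabla\log f|+2|Y|\mathcal{E}\leq|\nabla\log f|^2+32s^2\big((\dv V)^2+\HH\big)+s\Big({\HH\over4}+4\mathcal{E}|\dv V|+16\mathcal{E}^2\Big).$$
Moreover, $4|d\log f|^2_{g'}\geq2|\nabla\log f|^2$, and (\ref{setup}) gives $1-|d\tilde t|_{g'}^2\geq\omega(\tilde\rho)+s\langle V,\nabla\tilde t\rangle^2$. Once $s\leq1/128$, these facts and (\ref{compare}) turn Lemma \ref{spectral} into
\begin{multline}\label{main}
\int_X\big(|\nabla\log f|^2+p(\tilde t)\omega(\tilde\rho)\big)dm+s\int_X\Big({\HH\over2}+G(\tilde t)\langle V,\nabla\tilde t\rangle^2\Big)dm\\
\leq C\delta+s\int_X\Big((1+33s)(\dv V)^2+4\mathcal{E}|\dv V|+16\mathcal{E}^2\Big)dm.
\end{multline}

The last integrand is at most $C'p(\tilde t)$. There is an $\eta>0$, depending on $L$ and $D$, such that $\omega(\tilde\rho)\geq2C's$ on $\{\tilde\rho\leq\eta\}$ for large $i$. The contribution of this set can be absorbed on the left, and the rest of the right side is $O(\delta)$. So (\ref{tight}) holds. By Lemma \ref{weight}, $\int\mathcal{E}^2\,dm\to0$. Dividing (\ref{main}) by $s$ now gives
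$$\limsup\int_X\Big({\HH\over2}+G_0(t)\langle V,\nabla t\rangle^2-D(t)^2\Big)dm\leq{C\over L}.$$

The last two terms are bounded, so in them we may replace $dm$ by $c^2\varphi(t)\,dV$. For the first term, let $\chi=\zeta_\eta\min\big(1,(4f/c-2)_+\big)$, where now $\eta\to0$ slowly. This is a thin cutoff by Lemma \ref{weight}, and $dm\geq{1\over4}c^2\varphi(t)\,dV$ on $\{\chi>0\}$. We obtain the inequality of the lemma with $C/L$ on the right. Letting $L\to\infty$ slowly completes the proof.
\end{proof}

\appendix
\section{The spin case of the Band Theorem}

The results of \cite{CZ} on overtorical bands are stated for odd $n$ and for particular functions $k$. We record here how their argument gives Theorem \ref{bandthm} for all spin bands. A different treatment of even dimensions is in \cite{shi}.

Let $X$ be a spin band of odd dimension, let $E$ be a Hermitian bundle with connection, and let $S$ be the sum of two copies of the spinor bundle twisted by $E$. Then $S$ has an odd Clifford multiplication $\mathrm{c}$, a Dirac operator $\mathcal{D}$, and an odd parallel self-adjoint involution $\sigma$ that anticommutes with $\mathrm{c}$. Let $\nu$ be the outward normal, and consider
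$$B=\mathcal{D}+{n\over2(n-1)}k\sigma,\qquad\mathrm{c}(\nu)\sigma\psi=\mp\psi\ \text{ on }\partial_\pm X.$$
We use two facts from \cite[Sections 3 and 4]{CZ}. First, this boundary problem is elliptic, and its graded index is, up to sign, the index of the Dirac operator of $\partial_-X$ twisted by $E$. Second, the Lichnerowicz formula gives
\begin{multline}\label{callias}
\int_X|B\psi|^2\geq{n\over4(n-1)}\int_X\Big(R_g+{n\over n-1}k^2-2|\nabla k|-C_n|R^E|\Big)|\psi|^2\\
+{n\over2(n-1)}\sum_\pm\int_{\partial_\pm X}(H_g\pm k)|\psi|^2,
\end{multline}
where $R^E$ is the curvature of $E$. The computation behind (\ref{callias}) does not depend on the parity of $n$.

\begin{proof}[Proof of Theorem \ref{bandthm} for spin bands]
Suppose that $(g,k)$ satisfies (\ref{band}).

Let $n=2d+1$. A large finite cover of $\TT^{2d}$ carries a line bundle $\mathcal{L}$ with $c_1(\mathcal{L})^d\neq0$ and with curvature as small as we like. Pull back the cover and the bundle by $\theta$. By the Atiyah--Singer theorem and the degree assumption, the index on $\partial_-X$ with $E=\mathcal{L}^j$ is a polynomial in $j$ of degree exactly $d$. It is therefore nonzero for some $0\leq j\leq d$, and then $B$ has a kernel. When the curvature is small enough, this contradicts (\ref{callias}).

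Let $n=2d$. The same construction on $X\times S^1$ gives a nonzero $\psi$ with $B\psi=0$ on a product of finite covers. Let $z$ be the circle coordinate, and write $B=B_X+\mathrm{c}(\partial_z)\nabla_z$. The two summands anticommute up to a term bounded by $C_n|R^E|$. When we integrate their cross term by parts, the boundary term $\langle\mathrm{c}(\nu)\psi,\mathrm{c}(\partial_z)\nabla_z\psi\rangle$ vanishes, because its two entries lie in opposite eigenspaces of $\mathrm{c}(\nu)\sigma$. Hence
$$\int|B_X\psi|^2\leq C_n\sup|R^E|\int|\psi|^2.$$
For small curvature, this contradicts the $n$-dimensional estimate (\ref{callias}), applied to $B_X$ on each slice $X\times\{z\}$.
\end{proof}

\end{document}
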